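# Unitarity and Compton Form Factors in Deeply Virtual Compton Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local fits of Compton Form Factors (CFFs) are under-constrained, and are usually made to converge by confining the CFFs to a domain taken from a model. We show that inclusive data supply such a domain. We determine exactly which imaginary parts of the twelve virtual Compton amplitudes are compatible with unitarity, the space-time symmetries and the real and virtual photoabsorption cross sections. This gives optimal bounds, in closed form, on the four imaginary CFFs, without any expansion in $\alpha_s$ or $1/Q$. Real Compton data further constrain their $t$-dependence. At JLab Hall A kinematics, the range left for $H_{Im}$ is about four times narrower than the customary model range.

## 1. Introduction

Generalized Parton Distributions (GPDs) correlate the longitudinal momentum of quarks with their transverse position in the nucleon. Deeply Virtual Compton Scattering (DVCS) gives access to them through eight CFFs, and most experiments measure too few observables to fix all eight.

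Boër and Guidal [1] dealt with this by letting each CFF vary within $\pm5$ times its value in the VGG model. The dominant CFF $H_{Im}$ then comes out with finite errors. They identified this range as essentially their only model-dependent input, and showed that the errors grow when it is enlarged. Later tomographic analyses kept the same range [2]. More recent work has clarified which observables constrain which CFFs [3,4], and neural-network fits now include helicity-flip amplitudes and dispersion relations [5]. None of this provides a range for the CFFs from first principles. Neither do the positivity bounds on GPDs [6], which contain a parton density at momentum fraction $(x-\xi)/(1-\xi)$ and become empty at $x=\xi$.

In this article we obtain the range from measured cross sections. The starting point is old: De Rújula, Kaplan and de Rafael bounded absorptive Compton amplitudes by inclusive data in their study of transverse spin asymmetries [7]. Unitarity cuts in DVCS have also been evaluated in a hadronic model [8], and multiplier methods are classical for unitarity bounds [9]. What is new, to our knowledge, is the exact allowed domain for DVCS, the optimal bounds on the CFFs, and the constraints from real Compton scattering.

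The next section relates the CFFs to photoabsorption. The following one derives the bounds and compares them with the results of Ref. [1]. The last section gives our conclusions.

## 2. Compton Form Factors and photoabsorption

We refer to Ref. [10] for the GPD formalism. We work at lowest order in the electromagnetic coupling and treat the strong interaction exactly.

Consider $\gamma^*(q)N(p)\to\gamma(q')N(p')$ in its center-of-mass frame, at fixed $Q^2$ and $W^2=m_N^2+Q^2(1-x_B)/x_B$, above the pion threshold. The virtual photon moves along $z$ with momentum $k$. The real photon has momentum $k'$ and is emitted in the $xz$ plane at an angle $\theta$, so that $t=t_{min}-4kk'\sin^2(\theta/2)$. We take $0<\theta<\pi$ and $-t<Q^2$. Final helicity states are obtained from those along $z$ by the rotation $e^{-i\theta J_y}$.

With $O=\varepsilon\cdot j$ and $O'=\varepsilon'^*\cdot j$, the helicity amplitudes are

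$$\mathcal M=i\int d^4z\,e^{iq'\cdot z}\langle p'|T\,O'(z)O(0)|p\rangle .$$

Time reversal followed by a rotation of $\pi$ about $y$ is antiunitary and leaves both nucleon states invariant. It changes $O(z)$ and $O'(z)$ only by reversing $z^0,z^1,z^3$. Hence $-\mathcal M^*$ is the same integral with anti-time ordering, and $\mathrm{Im}\,\mathcal M$ is half the Fourier transform of the anticommutator. Contact terms are real and drop out.

We insert a complete set of states. The crossed ordering would need a state of baryon number one with squared mass $(p-q')^2<m_N^2$, so it vanishes. This leaves

$$\frac1\pi\,\mathrm{Im}\,\mathcal M=\frac1{2\pi}\sum_X(2\pi)^4\delta^4(p+q-p_X)\,\langle p'|O'|X\rangle\langle X|O|p\rangle .\tag{1}$$

The right-hand side is a scalar product in the space of hadronic states of mass $W$ at rest.

Let $|\gamma^*_b\rangle$ be the vector of this space produced by absorbing the virtual photon. The label $b=3,1,L$ stands for the photon and nucleon helicities $(+1,-\frac12)$, $(+1,+\frac12)$, $(0,-\frac12)$. These vectors have $J_z=m_b$, with $m_3=\frac32$ and $m_1=m_L=\frac12$. Let $|\gamma_a\rangle$, $a=3,1$, be the corresponding vectors for a real photon along $z$ at the same $W$.

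The other helicities follow, up to signs, from the reflection $\Pi=e^{-i\pi J_y}\mathcal P$, where $\mathcal P$ is parity. The twelve independent values of $\mathrm{Im}\,\mathcal M/\pi$ are thus the real numbers

$$A^+_{ab}(\theta)=\langle\gamma_a|e^{i\theta J_y}|\gamma_b^*\rangle,\qquad A^-_{ab}(\theta)=\langle\gamma_a|\Pi^\dagger e^{i\theta J_y}|\gamma_b^*\rangle .\tag{2}$$

The norms of these vectors are measured inclusively:

$$R_a=\langle\gamma_a|\gamma_a\rangle=\frac{W^2-m_N^2}{4\pi^2\alpha}\,\sigma_{m_a},\qquad V_b=\langle\gamma^*_b|\gamma^*_b\rangle,\qquad V_{1L}=\mathrm{Re}\langle\gamma^*_1|\gamma^*_L\rangle .\tag{3}$$

Here $\sigma_{1/2}$ and $\sigma_{3/2}$ are the real photoabsorption cross sections, with average $\sigma_\gamma$. The transverse average $\bar V=(V_1+V_3)/2$ equals $2F_1^{DIS}(x_B,Q^2)$. The usual inclusive asymmetries give $V_{1,3}=(1\pm A_1)\bar V$ and, for a suitable sign of $|\gamma_L^*\rangle$, $V_{1L}=\sqrt2A_2\bar V$. Also $V_L=\bar V\sigma_L/\sigma_T$. With $\bar R=(R_1+R_3)/2$, the scale of all our bounds is

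$$U=\sqrt{\bar R\,\bar V}=\left[\frac{(W^2-m_N^2)\,\sigma_\gamma(W)}{4\pi^2\alpha}\;2F_1^{DIS}(x_B,Q^2)\right]^{1/2}.\tag{4}$$

We now define the CFFs at finite $Q^2$. Let $P=p+p'$, $\Delta=p'-p$ and $n=q'/k'$, and write $\hat n=n_\mu\gamma^\mu$. The amplitude with both photon helicities equal to $+1$ is

$$\mathcal M_{++}=\frac{1}{P\cdot n}\,\bar u'\left[\mathcal H\,\hat n+\mathcal E\,\frac{i\sigma^{\mu\nu}n_\mu\Delta_\nu}{2m_N}+\tilde{\mathcal H}\,\hat n\gamma_5+\tilde{\mathcal E}\,\frac{\Delta\cdot n}{2m_N}\gamma_5\right]u ,\tag{5}$$

and the skewness is $\xi=-\Delta\cdot n/P\cdot n=(Q^2+t)/[2(W^2-m_N^2)+Q^2+t]$.

We write $\mathcal H=-H_{Re}+i\pi H_{Im}$, and likewise for the other three. At leading twist and leading order these are the CFFs of Ref. [1], with quark charges included. Other conventions [11] differ by power corrections, and are linear combinations of the same twelve amplitudes.

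To express Eq. (5) in helicity states, set $k=m_N\sinh\rho$, $k'=m_N\sinh\rho'$, $c=\cos\frac\theta2$ and $s=\sin\frac\theta2$. In the chiral basis, as matrices acting on two-spinors,

$$u=\sqrt{m_N}\begin{pmatrix}e^{\rho\sigma_z/2}\\ e^{-\rho\sigma_z/2}\end{pmatrix},\qquad u'=\sqrt{m_N}\begin{pmatrix}e^{-i\theta\sigma_y/2}e^{\rho'\sigma_z/2}\\ e^{-i\theta\sigma_y/2}e^{-\rho'\sigma_z/2}\end{pmatrix}.$$

Rows and columns are ordered as $(3,1)$. Define

$$\tan\omega=e^{-\rho}\tan\frac\theta2,\qquad \tau=\left[\frac{-t}{4m_N^2}-\frac{\xi^2}{1-\xi^2}\right]^{1/2}.$$

Using $p\cdot n=m_N(c^2e^\rho+s^2e^{-\rho})$ and $p'\cdot n=m_Ne^{\rho'}$, multiplication gives

$$\begin{aligned}
\frac{\bar u'\hat nu}{P\cdot n}&=\frac{2m_Ne^{\rho'/2}}{P\cdot n}\left(c\,e^{\rho/2}+s\,e^{-\rho/2}\,i\sigma_y\right)=\sqrt{1-\xi^2}\;e^{i\omega\sigma_y},\\
\bar u'\hat n\gamma_5u&=-\sigma_z\,\bar u'\hat nu,\\
\frac{\bar u'u}{2m_N}&=c\cosh\tfrac{\rho-\rho'}2+s\cosh\tfrac{\rho+\rho'}2\,i\sigma_y=\Big(\tfrac1{\sqrt{1-\xi^2}}+\tau\,i\sigma_y\Big)e^{i\omega\sigma_y},\\
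\frac{\bar u'\gamma_5u}{2m_N}&=-\sigma_z\Big(c\sinh\tfrac{\rho-\rho'}2-s\sinh\tfrac{\rho+\rho'}2\,i\sigma_y\Big)=-\sigma_z\Big(\tfrac\xi{\sqrt{1-\xi^2}}-\tau\,i\sigma_y\Big)e^{i\omega\sigma_y}.
\end{aligned}$$

By the Gordon identity, the first two terms of Eq. (5) equal $(\mathcal H+\mathcal E)\,\bar u'\hat nu/P\cdot n-\mathcal E\,\bar u'u/2m_N$. The transverse $2\times2$ block of $A^+$, which we call $A$, is therefore

$$A=\big[(v_1-v_2\,i\sigma_y)-\sigma_z(\tilde v_1+\tilde v_2\,i\sigma_y)\big]\,e^{i\omega\sigma_y},\tag{6}$$

with the two real vectors

$$\mathbf v=\Big(\sqrt{1-\xi^2}\,H_{Im}-\frac{\xi^2E_{Im}}{\sqrt{1-\xi^2}},\ \tau E_{Im}\Big),\qquad \tilde{\mathbf v}=\Big(\sqrt{1-\xi^2}\,\tilde H_{Im}-\frac{\xi^2\tilde E_{Im}}{\sqrt{1-\xi^2}},\ \xi\tau\tilde E_{Im}\Big).\tag{7}$$

These are the combinations familiar from the positivity bounds on GPDs [6].

Conversely, any linear combination of the four imaginary CFFs can be written, with two real vectors $\mathbf f$ and $\mathbf g$, as

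$$\mathbf f\cdot\mathbf v+\mathbf g\cdot\tilde{\mathbf v}=\tfrac12\mathrm{Tr}(NA),\qquad N=e^{-i\omega\sigma_y}\big[(f_1+f_2\,i\sigma_y)-(g_1-g_2\,i\sigma_y)\sigma_z\big].\tag{8}$$

In particular $H_{Im}=\mathbf h\cdot\mathbf v$ and $\tilde H_{Im}=\tilde{\mathbf h}\cdot\tilde{\mathbf v}$, where

$$\mathbf h=\frac{(1,\tan\beta)}{\sqrt{1-\xi^2}},\qquad \tilde{\mathbf h}=\frac{(1,\tan\tilde\beta)}{\sqrt{1-\xi^2}},\qquad \tan\beta=\xi\tan\tilde\beta=\frac{\xi^2}{\tau\sqrt{1-\xi^2}} .\tag{9}$$

## 3. From inclusive data to Compton Form Factors

A simple case shows the mechanism. Take one of $\mathbf f,\mathbf g$ to be a unit vector and the other zero, so that $N$ is an orthogonal matrix. Then

$$\tfrac12\mathrm{Tr}(NA)=\tfrac12\sum_{b=3,1}\langle\phi_b|\gamma_b^*\rangle,\qquad |\phi_b\rangle=\sum_aN_{ba}\,e^{-i\theta J_y}|\gamma_a\rangle .\tag{10}$$

Since $\sum_b\|\phi_b\|^2=2\bar R$, the Schwarz inequality gives

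$$|\mathbf v|\le U,\qquad|\tilde{\mathbf v}|\le U,\qquad\text{and so}\qquad |H_{Im}|\le U|\mathbf h| .\tag{11}$$

This is not optimal. The vectors in Eq. (2) have definite angular momentum about two different axes, so they cannot be parallel. We now take this into account in full.

Fix angles $\theta_1,\dots,\theta_\nu$, that is, several $t$-bins at one $(x_B,Q^2)$. Call a set of $12\nu$ real amplitudes *allowed* if it has the form (2), for vectors with $J_z=m_a,m_b$ and the norms (3), in some Hilbert space on which rotations and parity act unitarily. The physical amplitudes are allowed. Below, "optimal" means attained by allowed amplitudes.

An *elementary term* consists of a half-integer spin $J$, a parity $\eta=\pm1$, and real couplings $r=(r_3,r_1)$ and $w=(w_3,w_1,w_L)$, with $r_3=w_3=0$ if $J=\frac12$. It contributes $r_a^2$ to $R_a$, $w_b^2$ to $V_b$, and $w_1w_L$ to $V_{1L}$. Its amplitudes are

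$$A^+_{ab}=r_aw_b\,d^J_{m_bm_a}(\theta),\qquad A^-_{ab}=\eta\,(-1)^{J-m_a}\,r_aw_b\,d^J_{m_b,-m_a}(\theta),\tag{12}$$

where the Wigner functions are set to zero if an index exceeds $J$ in modulus. On such a term, a linear combination $\ell$ of the $12\nu$ amplitudes takes the value $r^TK^{J\eta}w$. The $2\times3$ matrices $K^{J\eta}$ are read off from Eq. (12).

**Result 1 (the allowed domain).**

*(a) The allowed amplitudes form a compact convex set $\mathcal D$. It consists of the finite sums of elementary terms that reproduce the inclusive data.*

*(b) Suppose that $R_1,R_3,V_1,V_3>0$ and $V_1V_L>V_{1L}^2$. Then*

$$\max_{\mathcal D}\ell=\min_{X,Y}\ \tfrac12\Big[\sum_aX_aR_a+\sum_bY_bV_b+2Y_{1L}V_{1L}\Big].\tag{13}$$

*The minimum runs over the six real multipliers for which every elementary term satisfies*

$$r^TK^{J\eta}w\le\tfrac12\Big[\sum_aX_ar_a^2+\sum_bY_bw_b^2+2Y_{1L}w_1w_L\Big].\tag{14}$$

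*(c) Suppose that only $\bar R$ and $\bar V$ are known, and that $\ell$ involves only transverse photons. Then*

$$\max\ell=2U\max_{J,\eta}\|K^{J\eta}\|,\tag{15}$$

*where $\|\cdot\|$ is the largest singular value. The maximum is attained in a single partial wave.*

*Proof.* (a) Decompose the Hilbert space into irreducible representations of spin $J$ and parity $\eta$. In each of them, $|\gamma_a\rangle$ and $|\gamma_b^*\rangle$ have components $r_a|J,m_a\rangle$ and $w_b|J,m_b\rangle$, with complex $r_a,w_b$. Also $\Pi|J,m\rangle=\eta(-1)^{J-m}|J,-m\rangle$. Equation (2) then becomes a sum of expressions (12), with $r_a^*w_b$ in place of $r_aw_b$.

The amplitudes are real, so we may replace $r_a^*w_b$ by $\mathrm{Re}\,r_a\,\mathrm{Re}\,w_b+\mathrm{Im}\,r_a\,\mathrm{Im}\,w_b$. The quantities (3) split in the same way. Every allowed point is thus a countable sum of elementary terms. Conversely, any such sum defines suitable vectors in a direct sum of irreducible representations.

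Now regard the terms with $|r|^2+|w|^2=1$ as points of $\mathbb R^{6+12\nu}$, whose coordinates are the inclusive data and the amplitudes. They form a bounded set $S$. For $0<\theta<\pi$ and fixed $m,m'$, one has $d^J_{mm'}(\theta)\to0$ as $J\to\infty$ [12]. A limit point of $S$ is therefore either in $S$ or has vanishing amplitudes. In the second case it is a convex combination of a term with $r=0$ and a term with $w=0$.

So $S$ and its closure have the same convex hull, and this hull is compact. It therefore contains all countable convex combinations of points of $S$, and each of its points is a finite combination. The set $\mathcal D$ is the slice at fixed inclusive data of this hull, scaled by $\sum R_a+\sum V_b$.

(b) Summing Eq. (14) over the terms shows that the left side of Eq. (13) is at most the right side.

For the converse, regard $\max_{\mathcal D}\ell$ as a function of the six inclusive data. It is finite and homogeneous of degree one. It is also superadditive, because two sums of elementary terms can be added. Hence it is concave. At an interior point of its cone of definition, it is therefore touched from above by a linear function. Write this function as the expression minimized in Eq. (13). Evaluating it on the data of a single term gives Eq. (14).

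(c) Let $K_{max}=\max\|K^{J\eta}\|$, which is attained since $K^{J\eta}\to0$. With $w$ restricted to its transverse components,

$$\ell=\sum r^TK^{J\eta}w\le K_{max}\sum|r||w|\le K_{max}\sqrt{2\bar R\cdot2\bar V}.$$

Equality holds for a single term in the maximizing wave, with $r$ and $w$ along the leading singular vectors. ∎

For the CFFs themselves, Eq. (15) can be evaluated explicitly. Write $d_1=d^J_{\frac12\frac12}(\theta)$, $d_3=d^J_{\frac32\frac32}(\theta)$ and $d_\times=d^J_{\frac12\frac32}(\theta)$, and define

$$\Lambda(\chi)=\max_J\left\{\frac{|(d_1+d_3)\cos\chi|}2+\sqrt{\frac{(d_1-d_3)^2}4\cos^2\chi+d_\times^2\sin^2\chi}\right\}.\tag{16}$$

**Result 2 (optimal bounds on the CFFs).** *Given the unpolarized inclusive data,*

$$\begin{aligned}
|H_{Im}|&\le U\,|\mathbf h|\,\Lambda(\beta-\omega), &\qquad |E_{Im}|&\le\frac U\tau\,\Lambda\big(\tfrac\pi2-\omega\big),\\
|\tilde H_{Im}|&\le U\,|\tilde{\mathbf h}|\,\Lambda(\tilde\beta+\omega), &\qquad |\tilde E_{Im}|&\le\frac U{\xi\tau}\,\Lambda\big(\tfrac\pi2+\omega\big).
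\end{aligned}\tag{17}$$

*Each of the four bounds is optimal.*

*Proof.* By Eqs. (8) and (12), $K^{J\eta}_{ab}=\frac12N_{ba}\,d^J_{m_bm_a}$. Take $\mathbf f=(\cos\psi,\sin\psi)$ and $\mathbf g=0$, and put $\chi=\psi-\omega$. Since $d^J_{\frac32\frac12}=-d_\times$,

$$K^{J\eta}=\frac12\begin{pmatrix}d_3\cos\chi&-d_\times\sin\chi\\-d_\times\sin\chi&d_1\cos\chi\end{pmatrix}.$$

This matrix is symmetric, and its norm is half the braces in Eq. (16). Equation (15) gives $\max\mathbf f\cdot\mathbf v=U\Lambda(\psi-\omega)$.

For $\mathbf f=0$ and $\mathbf g=(\cos\psi,\sin\psi)$, one finds the same matrix with $\chi=-(\psi+\omega)$, up to the sign of one row. This sign does not change the norm, and $\Lambda$ is even. Hence $\max\mathbf g\cdot\tilde{\mathbf v}=U\Lambda(\psi+\omega)$.

Equations (7) and (9) give the direction and length of the vector belonging to each CFF. Changing $r\to-r$ gives the lower bounds. ∎

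Equation (11) shows that $\Lambda\le1$. The gain is largest for helicity flip. At small angles the Wigner functions are close to Bessel functions, and $\Lambda(\pi/2)$ is near $\max J_1\approx0.58$.

These bounds fall only slowly with $-t$, because inclusive data permit absorption in the lowest partial waves alone. The forward peak of real Compton scattering excludes this. Let $d\sigma_\gamma/dt$ be the unpolarized real Compton cross section at the same $W$.

**Result 3 (bound from real Compton scattering).** *One has*

$$|\mathbf v|,\ |\tilde{\mathbf v}|\le U\sqrt{\Phi},\qquad \Phi=\frac1\pi\int_0^\pi d\varphi\,\min\left\{1,\ \frac1{\sigma_\gamma}\sqrt{16\pi\,\frac{d\sigma_\gamma}{dt}(t_\varphi)}\right\},\tag{18}$$

*where $t_\varphi=-2k'^2\sin^2\theta\,(1-\cos\varphi)$.*

*Proof.* In Eq. (10), only the component of $|\phi_b\rangle$ with $J_z=m_b$ contributes. The projector on this component is $\int_0^{2\pi}\frac{d\varphi}{2\pi}e^{-i\varphi(J_z-m_b)}$. The Schwarz inequality therefore gives

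$$\big|\tfrac12\mathrm{Tr}(NA)\big|^2\le\frac{\bar V}2\int_0^{2\pi}\frac{d\varphi}{2\pi}\,Z(\varphi),\qquad Z(\varphi)=\sum_be^{i\varphi m_b}\langle\phi_b|e^{-i\varphi J_z}|\phi_b\rangle .\tag{19}$$

We bound $|Z|$ in two ways. First, $|Z|\le\sum_b\|\phi_b\|^2=2\bar R$.

Second, $Z$ is the trace of the unitary matrix $N^T\mathrm{diag}(e^{i\varphi m_b})N$ times the matrix

$$G_{aa'}=\langle\gamma_a|e^{i\theta J_y}e^{-i\varphi J_z}e^{-i\theta J_y}|\gamma_{a'}\rangle .$$

Thus $|Z|^2\le2\sum|G_{aa'}|^2$. The rotation in $G$ has a polar Euler angle $\theta'$ with $\cos\theta'=\cos^2\theta+\sin^2\theta\cos\varphi$. The other two Euler rotations act on the $|\gamma_a\rangle$ by phases. By Eq. (1) at $Q^2=0$, $|G_{aa'}|$ is then $|\mathrm{Im}\,\mathcal M_{++}|/\pi$ for real Compton scattering at the angle $\theta'$, that is, at $t=t_\varphi$.

The real Compton cross section is

$$\frac{d\sigma_\gamma}{dt}=\frac{(4\pi\alpha)^2}{16\pi(W^2-m_N^2)^2}\cdot\frac14\sum|\mathcal M|^2 .$$

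The sum contains the $++$ block twice, by parity. Using Eq. (3), we get

$$\frac{16\pi}{\sigma_\gamma^2}\frac{d\sigma_\gamma}{dt}\ge\frac{\sum|G_{aa'}|^2}{2\bar R^2}\ge\frac{|Z|^2}{4\bar R^2}.$$

Inserting the smaller of the two bounds in Eq. (19) gives Eq. (18). ∎

If $d\sigma_\gamma/dt\le C_\gamma\,e^{B_\gamma t}\,\sigma_\gamma^2/16\pi$ over the range of $t_\varphi$, the integral gives

$$\Phi\le\sqrt{C_\gamma}\;e^{-\zeta}I_0(\zeta),\qquad\zeta=B_\gamma k'^2\sin^2\theta .\tag{20}$$

The $t$-slope, on which nucleon imaging rests, is constrained as well. Fix $a=1$ or $3$, and put $m=m_a$ and $z=\cos\theta$. Let $f(z)=A^+_{aa}/\cos^{2m}(\theta/2)$, and let $g(z)$ be the same function for real Compton scattering. Define

$$b=\frac{f'(1)}{f(1)},\qquad b_\gamma=\frac{g'(1)}{g(1)},\qquad \delta_\gamma^2=\frac{2g''(1)}{g(1)}+(m+1)\,b_\gamma-b_\gamma^2 .$$

**Result 4 (bound on the slope).** *Assume that $f(1)\ne0$ and that the partial waves of $|\gamma_a\rangle$ have a finite fourth moment in $J$. Then*

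$$|b-b_\gamma|\le\delta_\gamma\sqrt{\frac{R_aV_a}{f(1)^2}-1}\,,\tag{21}$$

*and this bound is optimal for given $g$, $V_a$ and $f(1)$.*

*Proof.* One has $d^J_{mm}=\cos^{2m}(\theta/2)\,P^{(0,2m)}_{J-m}(z)$. At $z=1$ this Jacobi polynomial equals 1. Its first derivative there is $\kappa=(J-m)(J+m+1)/2$, and its second derivative is $\kappa(\kappa-m-1)/2$. On $0\le z\le1$ these derivatives are $O(J^2)$ and $O(J^4)$ [12]. The series for $g$ can thus be differentiated twice term by term, and that for $f$ once, by the Schwarz inequality.

Regard $\kappa$ as an operator. Then $b_\gamma$ and $\delta_\gamma^2$ are its mean and variance in the state $|\gamma_a\rangle$. The vector $|\Psi\rangle=(\kappa-b_\gamma)|\gamma_a\rangle$ is orthogonal to $|\gamma_a\rangle$, has squared norm $R_a\delta_\gamma^2$, and satisfies

$$\langle\Psi|\gamma_a^*\rangle=f(1)\,(b-b_\gamma).$$

The part of $|\gamma_a^*\rangle$ orthogonal to $|\gamma_a\rangle$ has squared norm $V_a-f(1)^2/R_a$. The Schwarz inequality now gives Eq. (21). Equality holds when $|\gamma_a^*\rangle$ is a real combination of $|\gamma_a\rangle$ and $|\Psi\rangle$. ∎

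We return to the fit. Suppose that linear combinations $\ell_i$ of the imaginary parts have been measured, with values $y_i$ and covariance matrix $\Sigma$. For instance, at twist two the beam-polarized cross section measures [13]

$$F_1H_{Im}+\xi(F_1+F_2)\tilde H_{Im}-\frac{t}{4m_N^2}F_2E_{Im},$$

where $F_1$ and $F_2$ are the elastic form factors. This is Eq. (8) with $\mathbf f=F_1\mathbf h+(0,-tF_2/4m_N^2\tau)$ and $\mathbf g=\xi(F_1+F_2)\tilde{\mathbf h}$.

Let $\mathcal S(\ell)$ denote the maximum given by Eq. (13) or Eq. (15). The largest $H_{Im}$ compatible with unitarity and with $\chi^2\le\chi_0^2$ is then

$$H_{Im}^{max}=\inf_\lambda\left\{\lambda\cdot y+\chi_0\sqrt{\lambda^T\Sigma\lambda}+\mathcal S\Big(H_{Im}-\sum_i\lambda_i\ell_i\Big)\right\}.\tag{22}$$

Indeed, $\chi^2\le\chi_0^2$ holds exactly when $\sum_i\lambda_i(y_i-\ell_i)+\chi_0\sqrt{\lambda^T\Sigma\lambda}\ge0$ for all $\lambda$. Add this expression to $H_{Im}$ and take the infimum over $\lambda$. The result is $H_{Im}$ if the constraint holds and $-\infty$ otherwise. The allowed set is compact and convex, so the minimax theorem lets us exchange this infimum with the maximum over amplitudes, which gives Eq. (22).

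The lower limit follows from $H_{Im}\to-H_{Im}$. The minimization is convex and needs no random starting values. Every $\lambda$ gives a valid bound.

The real parts need no model range either, for an elementary reason. At each azimuth, the triangle inequality gives $\sigma_{DVCS}\le(\sqrt\sigma+\sqrt{\sigma_{BH}})^2$. Here $\sigma$ is the measured unpolarized cross section and $\sigma_{BH}$ the Bethe-Heitler one.

The azimuthal average of $\sigma_{DVCS}$ is $\mathcal N\cdot\frac14\sum|\mathcal M_T|^2$ plus a non-negative longitudinal term. The sum runs over the transverse amplitudes, and $\mathcal N>0$ is a known kinematical factor. Let $\mathbf v_{Re}$ and $\tilde{\mathbf v}_{Re}$ be the vectors (7) formed from the real parts. Keeping only the two helicity-conserving blocks, we obtain

$$|\mathbf v_{Re}|^2+|\tilde{\mathbf v}_{Re}|^2+\pi^2\big(|\mathbf v|^2+|\tilde{\mathbf v}|^2\big)\le\frac1{\mathcal N}\Big\langle\big(\sqrt\sigma+\sqrt{\sigma_{BH}}\big)^2\Big\rangle_{\rm azimuth}.\tag{23}$$

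We do not claim that Eq. (23) is optimal.

To show the size of the bounds, we evaluate them by hand at the Hall A point of Ref. [1], $x_B=0.36$ and $Q^2=2.3$ GeV². There $W=2.23$ GeV, $k=1.57$ GeV, $k'=0.917$ GeV and $t_{min}=-0.158$ GeV². We use rounded values representative of the data [14,15]:

- $\sigma_\gamma=145\ \mu$b, which gives $\bar R=5.28$;
- $F_2^{DIS}=0.26$ and $\sigma_L/\sigma_T=0.18$, which give $\bar V=0.73$;
- $B_\gamma=5$ GeV⁻² and $C_\gamma=1.2$.

Then $U\approx1.97$.

| $-t$ (GeV²) | 0.17 | 0.23 | 0.28 | 0.33 |
|---|---|---|---|---|
| Model range of Ref. [1] | ±9.5 | ±8.6 | ±7.8 | ±7.2 |
| Inclusive data, Eq. (11) | ±2.5 | ±2.1 | ±2.0 | ±2.0 |
| With real Compton data, Eqs. (18), (20) | ±2.5 | ±2.0 | ±1.8 | ±1.7 |
| Best fit of Ref. [1] | 2.48 | 2.22 | 2.05 | 1.89 |
| Fitted interval of Ref. [1] | 0.34–2.75 | 0.33–2.48 | 0.44–2.24 | 1.50–1.94 |

*Table 1. Ranges for $H_{Im}$. The first row and the last two rows follow from Table 1 of Ref. [1]. The other two are illustrations with rounded inputs, whose errors are not propagated. In the last three bins, the $J=\frac12$ term of Eq. (16) shows that Eq. (11) is within 4% of the optimal bound (17).*

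Several features can be noted:

- The range of $H_{Im}$ is about four times narrower than the model range, before any DVCS data are used.
- The bound is as small as the fitted values themselves. The upper ends of all four fitted intervals lie above the third row. We do not call this a contradiction, because CFF conventions differ by terms of order $t/Q^2$ and $x_B^2m_N^2/Q^2$, which are 10–20% here. It does indicate that unitarity should be imposed in such fits.
- Equation (21) says that a forward amplitude close to its bound has nearly the angular slope of real Compton scattering. Its $t$-slope is then close to the real Compton one multiplied by $k'/k=(1-x_B)/\sqrt{1+4x_B^2m_N^2/Q^2}$. This factor grows as $x_B$ decreases, which is the trend reported in Refs. [1,2].
- At fixed $x_B$, $U$ grows roughly like $Q$, while the CFFs scale. The bounds are therefore most useful at the moderate $Q^2$ of JLab, where power corrections are also largest. They weaken near $t_{min}$, where two combinations of CFFs decouple from the amplitude.

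## 4. Conclusion

We have replaced the model range used in local CFF fits by constraints built from measured cross sections. For the imaginary parts, Result 1 gives the exact domain permitted by unitarity, the symmetries and the inclusive data. It covers all twelve amplitudes and any number of $t$-bins. Result 2 gives optimal bounds on $H_{Im}$, $E_{Im}$, $\tilde H_{Im}$ and $\tilde E_{Im}$, and Eq. (22) turns linear DVCS observables into exact intervals. Real Compton data add the constraints of Results 3 and 4 on the $t$-dependence.

The bounds are optimal with respect to these inputs only. Analyticity in $W$ was not used and may strengthen them. The new domain need not lie inside the VGG range in every direction, and for the real parts we have only the elementary bound (23). We have not refitted any data. The natural next step is to impose these constraints in local and global analyses of the JLab measurements.

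## References

[1] M. Boër and M. Guidal, arXiv:1412.4651.

[2] R. Dupré, M. Guidal and M. Vanderhaeghen, arXiv:1606.07821; R. Dupré, M. Guidal, S. Niccolai and M. Vanderhaeghen, arXiv:1704.07330.

[3] K. Shiells, Y. Guo and X. Ji, arXiv:2112.15144.

[4] M. Ranjan, B. B. Le and D. Keller, arXiv:2612.15634.

[5] C. Mezrag, P. Sznajder and J. Wagner, arXiv:2608.20244.

[6] B. Pire, J. Soffer and O. Teryaev, Eur. Phys. J. C 8 (1999) 103; P. V. Pobylitsa, hep-ph/0201030 and hep-ph/0211160.

[7] A. De Rújula, J. M. Kaplan and E. de Rafael, Nucl. Phys. B 35 (1971) 365 and B 53 (1973) 545; A. De Rújula and E. de Rafael, Ann. Phys. 78 (1973) 132.

[8] J.-M. Laget, arXiv:0708.1250.

[9] S. W. MacDowell and A. Martin, Phys. Rev. 135 (1964) B960; M. B. Einhorn and R. Blankenbecler, Ann. Phys. 67 (1971) 480.

[10] M. Diehl, hep-ph/0307382.

[11] A. V. Belitsky, D. Müller and Y. Ji, arXiv:1212.6674; V. M. Braun, A. N. Manashov, D. Müller and B. M. Pirnay, arXiv:1401.7621. Equation (5) takes the photon polarizations of the first paper and the light-like direction of the second.

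[12] G. Szegő, *Orthogonal Polynomials*, Theorems 7.32.2 and 8.21.8. For fixed non-negative indices $\mu,\mu'$, $P_n^{(\mu,\mu')}(\cos\theta)$ is $O(n^\mu)$ uniformly on $0\le\theta\le\pi/2$, and is $O(n^{-1/2})$ at fixed $0<\theta<\pi$.

[13] A. V. Belitsky, D. Müller and A. Kirchner, hep-ph/0112108.

[14] T. H. Bauer, R. D. Spital, D. R. Yennie and F. M. Pipkin, Rev. Mod. Phys. 50 (1978) 261.

[15] L. W. Whitlow et al., Phys. Lett. B 250 (1990) 193 and B 282 (1992) 475.
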